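# Max-min diverse spanning trees and matroid bases: NP-hardness and near-optimal algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanaka, Kobayashi, Kurita and Otachi showed that $k$ spanning trees, or $k$ bases of a matroid, with maximum *average* pairwise distance can be found in polynomial time. The complexity of maximizing the *minimum* pairwise distance has remained open. We prove that it is NP-hard, already for spanning trees of simple graphs with $k$ in unary.

We also show that the two optima are close. If $D$ is the best average distance, then some $k$ bases have all pairwise distances at least $D-O(k)$. Distance $D-O(\sqrt{D\log k})$ can be reached in deterministic polynomial time. Finally, we improve the best polynomial-time approximation ratio on arbitrary instances from $1/6$ to $1/2-\varepsilon$.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on an $n$-element set $E$, given by an independence oracle. The distance between two bases is
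$$d(B,B')=|B\setminus B'|=r-|B\cap B'|,$$
which is half their Hamming distance. For $k\ge2$, define
$$\mathrm{OPT}=\max_{B_1,\dots,B_k}\ \min_{i<j}d(B_i,B_j),\qquad D=\max_{B_1,\dots,B_k}\ \binom k2^{-1}\sum_{i<j}d(B_i,B_j).$$
Bases may repeat. Clearly $\mathrm{OPT}\le D$. "Polynomial" means polynomial in $n$ and $k$, and logarithms are natural unless a base is shown.

### Previous results

Hanaka, Kobayashi, Kurita and Otachi [11] find bases attaining $D$ in polynomial time. A tuple attaining $D$ may contain identical bases, so OPT is the quantity that guarantees $k$ different alternatives.

Fomin, Golovach, Panolan, Philip and Saurabh [5] showed that the max-min problem is fixed-parameter tractable in $k$ and the target distance together. They proved hardness for weighted distances, and for $k$ given in binary. They asked about the unweighted problem, even for three spanning trees.

The best previous approximations are the randomized algorithms of Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan [8]. For general matroids they achieve $1/6$ in polynomial time and $1/2-\varepsilon$ in quasi-polynomial time. In polynomial time they also achieve $1/2$ for partition matroids and $1/4$ for graphs of bounded arboricity. That paper records NP-hardness for unary $k$ as open, even for general matroids.

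### New results

**Theorem 1.** Given a simple connected graph and an integer $k$ in unary, it is NP-complete to decide whether there are $k$ spanning trees, any two of which share at most one edge. In particular, computing OPT is NP-hard.

**Theorem 2.** There is an absolute constant $C$ such that the following hold for every matroid and every $k\ge2$.

(a) $D-Ck\le\mathrm{OPT}\le D$. For each fixed $k$, bases with pairwise distances at least $D-Ck$ can be found in polynomial time.

(b) With $k$ part of the input, a deterministic polynomial-time algorithm finds $k$ bases with pairwise distances at least
$$D-C\min\left\{\sqrt{D\log k},\ k\log(k+D)\right\}.$$

The error in (a) does not depend on the size of the matroid. For a direct sum of $t$ parallel pairs, bases are binary words and $\mathrm{OPT}\le D$ is Plotkin's bound. Thus (a) says that Plotkin's bound is tight up to $O(k)$ in every matroid. Some error is necessary: this example with $k=2^t+1$ has $\mathrm{OPT}=0$ and $D\ge t/2$.

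**Theorem 3.** For $0<\varepsilon\le 1/2$, the max-min problem has deterministic algorithms with the following ratios.

(a) Ratio $1-\varepsilon$ in polynomial time, whenever $\mathrm{OPT}\ge C^2\varepsilon^{-2}\log k$.

(b) Ratio $1-\varepsilon$ on all instances, in time $k^{O(k^2/\varepsilon^2)}n^{O(1)}$.

(c) Ratio $1/2-\varepsilon$ on all instances, in time $k^{O(1/\varepsilon)}n^{O(1)}$.

Minimum-weight bases are the bases of a matroid, so these results also apply to diverse minimum spanning trees. Section 7 answers the three-tree question of [5] by a short deduction from a theorem of Akrami, Liu, Raj and Végh [2].

## 2. NP-hardness

The reduction chooses parameters for which any solution must be an affine plane. The parallel classes of that plane then encode a partition of numbers.

Membership in NP is clear. The following problem is NP-complete, since it contains 3-Partition [7]. We are given positive integers $a_1,\dots,a_p$, $b$ and $s\ge2$ in unary, with $\sum_i a_i=sb$. We ask whether the $a_i$ can be split into $s$ groups, each of sum $b$.

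### Construction

We first build a multigraph $G$. Take vertices $u_1,\dots,u_p,v_1,\dots,v_s$. For all $i,j$, join $u_i$ to $v_j$ by a bundle of $a_i$ parallel *light edges*. There are $W=s^2b$ light edges. Put
$$c(u_i)=(s-1)a_i,\qquad c(v_j)=b.$$
These numbers sum to $W$.

Choose a prime $q$ with $W^2<q\le2W^2$. Add vertices with $c=0$ until there are $q+1$ vertices; this is possible because $p+s\le W$. Finally add a root, and join it to each other vertex $v$ by $q-c(v)$ parallel *spokes*.

The graph has $q(q+1)$ edges, and each spanning tree has $q+1$ edges. Set $k=q^2$.

Call an orientation of the light edges *good* if parallel edges have the same direction and each non-root vertex $v$ has out-degree $c(v)$. In a good orientation, exactly one bundle enters each $u_i$, and the bundles leaving each $v_j$ have total size $b$. So a good orientation exists exactly when the required partition exists.

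### From a good orientation to trees

Direct all spokes toward the root. Each non-root vertex now has exactly $q$ outgoing edges. Assign the $q+1$ directions of the affine plane $\mathbb F_q^2$ bijectively to the non-root vertices.

For each such vertex, we match its outgoing edges with the $q$ lines in its direction, so that no three lines of light edges share a point. To do this, choose the lines of light edges one at a time. We must avoid fewer than $W$ lines already used, and at most $\binom W2$ lines through crossing points of earlier lines. Since $q>W^2$, a choice always exists. Give the remaining lines to the spokes.

For a point $z$, let $T_z$ consist of the edges whose lines contain $z$. Each non-root vertex has exactly one outgoing edge in $T_z$. A directed cycle would avoid the root, so it would consist of light edges. It would have at least three edges, because parallel edges have the same direction. Our choice of lines excludes this.

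Hence each $T_z$ is a spanning tree. Two points lie on exactly one line, so any two of these $q^2$ trees share exactly one edge.

### From trees to a good orientation

Suppose $T_1,\dots,T_{q^2}$ pairwise share at most one edge. Call $\Lambda_e=\{i:e\in T_i\}$ the *line* of $e$. The average size of a line is $q$. By convexity,
$$\binom{q^2}{2}\ \ge\ \sum_{i<j}|T_i\cap T_j|\ =\ \sum_e\binom{|\Lambda_e|}{2}\ \ge\ q(q+1)\binom q2\ =\ \binom{q^2}{2}.$$
So every line has size $q$, and every two indices lie on exactly one line.

An index outside $\Lambda_e$ lies on $q+1$ lines, exactly $q$ of which meet $\Lambda_e$. It therefore lies on exactly one line disjoint from $\Lambda_e$. It follows that "equal or disjoint" is an equivalence relation on lines, and that each class partitions the indices. Thus the edges fall into $q+1$ classes of size $q$.

Parallel edges never occur in the same tree, so each bundle lies in one class. Every spoke bundle has more than $q/2$ edges. Hence each class contains the spokes of exactly one vertex $v$. Call this class $K_v$. Its other members are $c(v)$ light edges.

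We claim that every light edge $e\in K_v$ is incident with $v$. Suppose not. None of the $q$ trees containing $e$ uses a spoke at $v$, so each uses a light edge $f\ne e$ at $v$. These edges $f$ are distinct, since otherwise two trees would share two edges. This gives $q\le W$, a contradiction.

Directing each light edge of $K_v$ away from $v$ gives a good orientation.

### Making the graph simple

Replace each vertex of $G$ by a clique on $2k$ vertices. Number the $q(q+1)\le2k$ edges of $G$, and let edge number $t$ join the $t$-th vertices of its two cliques. The resulting graph is simple.

The graph $K_{2k}$ has $k$ edge-disjoint spanning trees, so a solution in $G$ extends to the new graph. Conversely, the original edges in a spanning tree of the new graph form a connected spanning subgraph of $G$. Choosing a spanning tree inside each such subgraph does not increase any intersection. This proves Theorem 1. ∎

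## 3. Tools for the algorithms

We identify sets with their indicator vectors. The base polytope of $M$ is
$$P(M)=\{x\in\mathbb R^E:\ x(S)\le\operatorname{rk}(S)\text{ for all }S\subseteq E,\ \ x(E)=r\}.$$
We use four standard facts; see [6, 10, 14].

**(P1) Blocks.** For $x\in P(M)$, a set $S$ is *tight* if $x(S)=\operatorname{rk}(S)$. The consecutive differences of a maximal chain of tight sets are the *blocks* of $x$. Every tight set is a union of blocks. Hence, if $g$ sums to zero on every block, then $x\pm\tau g\in P(M)$ for small $\tau>0$.

The integral coordinates of $x$ are exactly the singleton blocks. The face on which the chain is tight is a product of base polytopes of minors, one for each block. The factor belonging to a two-element block is the whole segment $\{(\beta,1-\beta):0\le\beta\le1\}$.

**(P2) Remainders.** If $s\ge2$ is an integer and $m$ is an integer point of $sP(M)$, then
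$$[0,1]^E\cap\bigl(m-(s-1)P(M)\bigr)$$
is the base polytope of a matroid, and it contains $m/s$. This holds because integral base polyhedra are closed under integer scaling, reflection, integer translation, and nonempty intersection with an integral box.

**(P3) The minimum-norm point.** Let $x^*$ be the point of $P(M)$ with smallest Euclidean norm. Every level set $\{e:x^*_e\le\theta\}$ is tight.

**(P4) Computation.** The point $x^*$, the blocks of a point, and maximal steps in directions $\mathbf 1_e-\mathbf 1_f$ can be computed in polynomial time. So can optimal vertices of intersections of the above polytopes with explicitly given rational linear constraints.

Put $V=r-\|x^*\|^2=\sum_e x_e^*(1-x_e^*)$. If $k$ bases have sum $m$, their average distance is
$$\frac{1}{k(k-1)}\sum_e m_e(k-m_e)=\frac{k}{k-1}\bigl(r-\|m/k\|^2\bigr).\tag{1}$$
On the other hand, independent random bases with mean $x^*$ have expected distance $V$. Therefore
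$$D-D/k\le V\le D.\tag{2}$$

The next lemma is pipage rounding [1] with a concave pessimistic estimator, as in Harvey and Olver [12]. We include the proof. All algorithmic inputs are rational.

**Lemma 4.** Given $x\in P(M)$, vectors $w_1,\dots,w_\ell\in[0,1]^E$ and $\eta>0$, one can find in polynomial time a base $B$ that agrees with $x$ on its integral coordinates and satisfies
$$\langle w_j,B\rangle\log(1+\eta)\le\eta\langle w_j,x\rangle+\log\ell\qquad\text{for all }j.\tag{3}$$
In particular, if $\ell\ge2$ and all $\langle w_j,x\rangle\le\mu$, one can achieve
$$\langle w_j,B\rangle\le\langle w_j,x\rangle+O\bigl(\sqrt{\mu\log\ell}+\log\ell\bigr).\tag{4}$$

*Proof.* The function
$$\Psi(y)=\sum_j\prod_e\frac{1+\eta w_{je}y_e}{1+\eta w_{je}x_e}$$
is concave in each direction $\mathbf 1_e-\mathbf 1_f$, and $\Psi(x)=\ell$.

While the current point is fractional, choose $e\ne f$ in one block. Move in this direction to the endpoint of the feasible segment with smaller $\Psi$. The value of $\Psi$ does not increase, and the number of blocks increases. After at most $n$ steps we reach a base $B$ with $\Psi(B)\le\ell$.

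Now (3) follows from $(1+\eta)^w\le1+\eta w$ for $w\in[0,1]$ and from $1+u\le e^u$. For (4), use $\log(1+\eta)\ge\eta/(1+\eta)$ and take $\eta=\Theta(\sqrt{\log\ell/\mu})$. ∎

We next separate the elements whose $x^*$-value is close to $0$ or $1$. For $0<\theta\le1/2$, let
$$E_-=\{x^*_e\le\theta\},\qquad E_0=\{\theta<x^*_e\le1-\theta\},\qquad E_+=\{x^*_e>1-\theta\}.$$
Define the minors
$$M_-=M|E_-,\qquad M_0=(M/E_-)|E_0,\qquad M_+=M/(E_-\cup E_0).$$
Let $M'=M_-\oplus M_+^*$, where the star denotes the dual, and let $h$ be the rank of $M'$.

**Lemma 5.**

1. A base of $M'$ and a base of $M_0$ combine into a base of $M$, and distances add under this combination.
2. The vector $x'_e=\min(x^*_e,1-x^*_e)$ on $E_-\cup E_+$ lies in $P(M')$. Its coordinates are at most $\theta$.
3. $|E_0|\le2D/\theta$.
4. $\mathrm{OPT}(M_0)\ge\mathrm{OPT}(M)-h$.

*Proof.* A union of bases of $M_-$, $M_0$ and $M_+$ is a base of $M$, and complementation preserves distances. This gives 1. Part 2 follows from (P3) and the product structure of faces. Each element of $E_0$ contributes at least $\theta/2$ to $V\le D$, which gives 3.

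For 4, let $S\subseteq E$. Every base of $M$ contains a base of $M/S$, and passing to these subsets does not increase intersections. Thus $\mathrm{OPT}(M/S)\ge\mathrm{OPT}(M)-\operatorname{rk}(S)$.

Apply this first to $E_-$ in $M$, and then to $E_+$ in $(M/E_-)^*$. The second contraction gives $M_0^*$, which has the same optimum as $M_0$. The two ranks lost are those of $M_-$ and $M_+^*$. ∎

**Proposition 6.** In polynomial time one can find $k$ bases with pairwise distances at least
$$D-D/k-O\bigl(\sqrt{D\log k}+\log k\bigr).$$

*Proof.* Apply Lemma 5 with $\theta=1/2$. Then $E_0$ is empty, $h-\|x'\|^2=V$, and $h\le2V\le 2D$.

Choose bases $B_1,\dots,B_k$ of $M'$ in order. To choose $B_i$, apply (4) to the point $x'$, with weight vectors $x',B_1,\dots,B_{i-1}$, padded with zero vectors so that $\ell=k$. With $\Delta=O(\sqrt{D\log k}+\log k)$, we get for $j<i$
$$|B_i\cap B_j|\le\langle B_j,x'\rangle+\Delta\le\|x'\|^2+2\Delta.$$
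All distances are at least $V-2\Delta$. Now use (2). ∎

The loss $D/k$ is large for small $k$. To remove it, we must round in two matroids at once.

## 4. Rounding in two matroids

We round a common fractional base to one base of each matroid. Both will approximately preserve given linear statistics, and they will differ in few elements.

Splitting alternating cycles with necklace theorems was used for multi-budgeted matchings by Grandoni, Ravi, Singh and Zenklusen [9]. See [4] for multiplicative guarantees in matroid intersection.

A *jump* of a sequence $\beta$ is an index $p$ with $\beta_p\ne\beta_{p+1}$. Part (i) of the next lemma follows the bisection method of Alon and Graur [3]. Part (ii) adapts the argument of Stromquist and Woodall [15].

**Lemma 7.** Let $U$ be an $L\times t$ matrix, and let $\alpha\in[0,1]^t$ have at most $J$ jumps. For each of the following, there is a $\beta\in[0,1]^t$ with $U\beta=U\alpha$ and the stated property.

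(i) It has at most $L$ fractional entries and at most $J+L\lceil\log_2t\rceil$ jumps. It can be found in polynomial time.

(ii) It has $O(J+L)$ fractional entries and $O(J+L)$ jumps. It can be found in polynomial time when $J$ and $L$ are fixed.

*Proof.* (i) Start with $\beta=\alpha$, and maintain a partition of the indices into intervals on which $\beta$ is constant. Give each fractional interval one variable in $[0,1]$, keep the other entries fixed, and move to a vertex of the system $U\beta=U\alpha$. At most $L$ intervals remain fractional.

Bisect those of length greater than one, and move to a vertex again. Each round adds at most $L$ interval boundaries. After $\lceil\log_2t\rceil$ rounds, all fractional intervals are singletons.

(ii) We use the Hobby–Rice theorem [13]: for any $L$ integrable functions on an interval, some $\pm1$-valued step function with at most $L$ sign changes is orthogonal to all of them.

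Let $U_p$ be column $p$ of $U$. For a function $g$ on $[0,t]$, put $u(g)=\sum_pU_p\int_{p-1}^pg$. Let $\mathcal G$ be the set of $\{0,1\}$-valued step functions with at most $J+2L$ discontinuities. The set $u(\mathcal G)$ is compact, since $u(g)$ depends continuously on the positions of the discontinuities.

Let $f$ equal $\alpha_p$ on $(p-1,p)$. Binary expansion gives $f=\sum_{i\ge1}2^{-i}f_i$, where each $f_i$ is $\{0,1\}$-valued with at most $J$ discontinuities.

Given $g\in\mathcal G$ and $i\ge1$, Hobby–Rice provides a sign function $\sigma$ with at most $L$ changes and $u(\sigma\cdot(g-f_i))=0$. The two functions
$$g^\pm=\tfrac12(g+f_i)\pm\tfrac12\sigma\cdot(g-f_i)$$
are $\{0,1\}$-valued, and $u(g^\pm)=\tfrac12(u(g)+u(f_i))$. Between sign changes of $\sigma$, they are $g$ and $f_i$ in some order. Together they therefore have at most $(J+2L)+J+2L$ discontinuities, so one of them lies in $\mathcal G$.

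Start from $g=0$ and apply this with $i=I,I-1,\dots,1$. This shows that $\sum_{i\le I}2^{-i}u(f_i)\in u(\mathcal G)$ for every $I$. By compactness, $u(f)=u(g)$ for some $g\in\mathcal G$.

Set $\beta_p=\int_{p-1}^pg$. This sequence has at most $J+2L$ fractional entries and at most $2(J+2L)$ jumps. To find such a sequence, enumerate the positions of the fractional entries and jumps, and the $0/1$ values between them. Solve a linear program for the remaining entries. ∎

**Lemma 8.** Let $M_1,M_2$ be matroids on $E$. Let $x\in P(M_1)\cap P(M_2)$ have at most $N$ fractional coordinates, and let $w_1,\dots,w_\ell\in[0,1]^E$ with $\ell\ge2$. There are bases $B$ of $M_1$ and $A$ of $M_2$, both agreeing with $x$ on its integral coordinates, such that for all $j$
$$\langle w_j,B\rangle\le\langle w_j,x\rangle+\Delta,\qquad \langle w_j,A\rangle\ge\langle w_j,x\rangle-\Delta,\qquad |B\setminus A|\le\delta.$$
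Here $\Delta=O(\sqrt{\ell\log\ell})$ and $\delta=O(\ell)$. They can be found in polynomial time for fixed $\ell$. With $\delta=O(\ell\log(N+2))$ instead, they can be found in polynomial time for all $\ell$.

*Proof.* **Step 1: move to a vertex.** Consider the points of $P(M_1)\cap P(M_2)$ that have the same inner products with all $w_j$ as $x$, and agree with $x$ on its integral coordinates. Replace $x$ by a vertex of this polytope, and let $F$ be its set of fractional coordinates.

Form a bipartite multigraph $\Gamma$. Its nodes are the non-singleton blocks of $x$ in $M_1$ and in $M_2$. Each $e\in F$ is an edge joining its two blocks. All degrees are at least two.

Suppose $\Gamma$ has $\nu$ nodes and $\kappa$ components. Since $\Gamma$ is bipartite, the vectors in $\mathbb R^F$ that sum to zero at every node form a space of dimension $|F|-\nu+\kappa$. By (P1), each such vector is a two-sided feasible direction in both base polytopes. As $x$ is a vertex, no nonzero one is orthogonal to all $w_j$. Hence
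$$|F|-\nu+\kappa\le\ell.$$

Since $|F|\ge\nu$, we get $\kappa\le\ell$ and $\sum_v(\deg v-2)\le2\ell$. Call a node *large* if its degree is at least three. The large nodes have total degree at most $6\ell$.

Deleting the large nodes leaves paths and cycles. Each path has two edges leading to large nodes, so there are at most $3\ell$ paths. Each cycle is a component of $\Gamma$, so there are at most $\ell$ cycles.

**Step 2: let the two matroids disagree.** List the degree-two nodes as $K_1,\dots,K_t$, going along each path and each cycle in turn. Then $t\le N$.

Along each path, including its two edges to large nodes, color the edges alternately red and blue. Do the same along each cycle, which has even length. Every $K_p$ now has one red and one blue element.

For $\beta\in[0,1]^t$, define vectors $y(\beta)$ and $z(\beta)$ as follows. If $K_p$ is a block of $M_1$, give its red and blue elements the values $\beta_p$ and $1-\beta_p$ in $y$. If it is a block of $M_2$, do this in $z$. All other coordinates are those of $x$. By (P1),
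$$y(\beta)\in P(M_1),\qquad z(\beta)\in P(M_2).$$

Let $\alpha_p$ be the $x$-value of the red element of $K_p$. Then $y(\alpha)=z(\alpha)=x$. The sequence $\alpha$ is constant along each path and cycle, so it has at most $4\ell$ jumps.

The vectors $y(\beta)$ and $z(\beta)$ can differ only on:

- the at most $6\ell$ edges at large nodes;
- one closing edge of each cycle;
- one edge for each jump of $\beta$.

The requirements $\langle w_j,y(\beta)\rangle=\langle w_j,z(\beta)\rangle=\langle w_j,x\rangle$ form $2\ell$ linear equations, and $\alpha$ satisfies them. Apply Lemma 7. We obtain $y$ and $z$ that satisfy these requirements and have $O(\ell)$ fractional coordinates each. They differ in $O(\ell)$ coordinates if we use part (ii), and in $O(\ell\log(N+2))$ coordinates if we use part (i).

**Step 3: round separately.** Apply (4) to $y$, with the weights set to zero on its integral coordinates. Then $\mu=O(\ell)$, and we get the required base $B$. Do the same with $\mathbf 1-z\in P(M_2^*)$, and let $A$ be the complement of the resulting base.

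The sets $A$ and $B$ differ only where $y$ and $z$ differ or one of them is fractional. This gives the bound on $|B\setminus A|$. ∎

## 5. Proof of Theorem 2

Use [11] to find $k$ bases with average distance $D$, and let $m_k$ be their sum. We extract new bases one at a time, keeping an integer remainder $m_s\in sP(M)$.

For $s=k,k-1,\dots,2$, apply Lemma 8 with:

- $M_1=M$, and $M_2$ the matroid that (P2) associates with $m_s$;
- $x=m_s/s$;
- weight vectors $m_s/s$ and $B_{s+1},\dots,B_k$, padded with zero vectors so that $\ell=k$.

Call the resulting bases $B_s$ and $A_s$, and put $m_{s-1}=m_s-A_s$. By (P2), $m_{s-1}$ is an integer point of $(s-1)P(M)$. At the end, $m_1$ is a base of $M$, which we call $B_1$.

Coordinates where $m_k$ equals $0$ or $k$ remain integral in every $m_s/s$. By (1), each other coordinate contributes at least $1/k$ to $D$. So $N\le kD$ at every step. We may therefore use common bounds $\Delta=O(\sqrt{k\log k})$ and $\delta$, where $\delta=O(k)$ in the first version of Lemma 8 and $\delta=O(k\log(k+D))$ in the second.

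Define
$$Q_s=\frac{\|m_s\|^2-sr}{s(s-1)}\quad(s\ge2),\qquad R_{j,s}=\frac{\langle B_j,m_s\rangle}{s}\quad(s<j).$$
If $m_s$ is written as a sum of $s$ bases, then $Q_s$ is their average pairwise intersection, and $R_{j,s}$ is their average intersection with $B_j$. In particular, $Q_k=r-D$. Let $H=1+\frac12+\dots+\frac1k$.

**The remainder stays diverse.** Lemma 8 gives $\langle m_s,A_s\rangle\ge\|m_s\|^2/s-s\Delta$. Since $|A_s|=r$,
$$\|m_{s-1}\|^2-(s-1)r\le\frac{s-2}{s}\bigl(\|m_s\|^2-sr\bigr)+2s\Delta.$$
For $s\ge3$, this yields $Q_{s-1}\le Q_s+3\Delta/(s-2)$. Hence, for all $s\ge2$,
$$Q_s\le r-D+3H\Delta.\tag{5}$$

**A new base is far from the remainder.** We have $\langle m_j,B_j\rangle\le\|m_j\|^2/j+j\Delta$ and $|B_j\cap A_j|\ge r-\delta$. Subtracting gives
$$\langle B_j,m_{j-1}\rangle\le(j-1)Q_j+j\Delta+\delta,$$
and so
$$R_{j,j-1}\le Q_j+2\Delta+\delta.\tag{6}$$

**It stays far from later remainders.** For $2\le s<j$, we have $\langle B_j,A_s\rangle\ge R_{j,s}-\Delta$. Thus $R_{j,s-1}\le R_{j,s}+\Delta/(s-1)$, and for all $s<j$,
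$$R_{j,s}\le R_{j,j-1}+H\Delta.\tag{7}$$

Finally, Lemma 8 gives $|B_j\cap B_s|\le R_{j,s}+\Delta$ for $2\le s<j$. For $s=1$ this holds by definition. Combining it with (5)–(7), we obtain for all $s<j$
$$d(B_j,B_s)\ge D-(4H+3)\Delta-\delta.$$
Since $H\Delta=O(\sqrt k\log^{3/2}k)=O(k)$, this proves (a). It also gives error $O(k\log(k+D))$ in polynomial time.

For (b), run this algorithm and that of Proposition 6, and return the better result. It remains to check that the error is $O(\sqrt{D\log k})$.

- If $D\le\log k$, the claim is trivial.
- If $\log k\le D\le k^2\log k$, then $D/k\le\sqrt{D\log k}$, and Proposition 6 suffices.
- If $D=\tau k^2\log k$ with $\tau\ge1$, then $k\log(k+D)=O(k\log k+k\log\tau)=O(\sqrt\tau\,k\log k)$. This is $O(\sqrt{D\log k})$. ∎

## 6. Proof of Theorem 3

**(a)** If $D\ge C^2\varepsilon^{-2}\log k$, then Theorem 2(b) gives distance at least $(1-\varepsilon)D\ge(1-\varepsilon)\mathrm{OPT}$. This covers (a), since $D\ge\mathrm{OPT}$.

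**(b)** We may now assume $D<C^2\varepsilon^{-2}\log k$. In this range we solve the problem exactly; the algorithm of [5] could also be used.

Apply Lemma 5 with $\theta=1/k$. For each subset $S$ of the ground set of $M'$, the complement of $S$ has $x'$-weight at least $h-\operatorname{rk}_{M'}(S)$. It therefore has at least $k(h-\operatorname{rk}_{M'}(S))$ elements. By Edmonds' base packing theorem [14], $M'$ has $k$ disjoint bases, and they can be found in polynomial time.

By parts 1 and 4 of Lemma 5, combining these with an optimal solution for $M_0$ is optimal for $M$. Since $|E_0|\le2kD$, exhaustive search in $M_0$ examines at most $2^{2k^2D}=k^{O(k^2/\varepsilon^2)}$ tuples.

**(c)** If $D\ge4C^2\log k$, Theorem 2(b) already gives $D/2$. So assume $D=O(\log k)$. We may also assume that $1/\varepsilon$ is an integer and that $\mathrm{OPT}\ge1$.

For each integer $1\le d\le D$, run the following procedure, and keep the best result. Set
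$$\eta=\bigl\lceil k^{1/(\varepsilon d)}\bigr\rceil\ge2,\qquad\theta=\varepsilon/\eta,$$
and apply Lemma 5.

*Bases of $M'$.* Choose $X_1,\dots,X_k$ in order. Each time, apply (3) to $x'$ with the earlier bases as weight vectors. We have $\langle X_j,x'\rangle\le\theta h$ and $\log(1+\eta)\ge\max\{1,\log k/(\varepsilon d)\}$. Therefore
$$|X_i\cap X_j|\le\frac{\varepsilon h+\log k}{\log(1+\eta)}\le\varepsilon h+\varepsilon d.$$
As $\varepsilon\le1/2$, these bases have pairwise distances at least $h/2-\varepsilon d$.

*Bases of $M_0$.* We seek $k$ bases with pairwise distances at least $(d-h)/2$. If $d\le h$, any bases will do. Otherwise, enumerate the bases of $M_0$ with polynomial delay, using deletion and contraction. Keep a base if its distance from every base kept so far is at least $(d-h)/2$. Stop once $k$ are kept, and discard this value of $d$ if the enumeration ends first.

For $d=\mathrm{OPT}$ the search succeeds. Indeed, by Lemma 5, $M_0$ has $k$ bases with pairwise distances at least $d-h$. If the search failed, two of them would be at distance less than $(d-h)/2$ from the same kept base. This contradicts the triangle inequality.

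For this value of $d$, combining the two families gives pairwise distances at least
$$\frac h2-\varepsilon d+\frac{d-h}{2}=\Bigl(\frac12-\varepsilon\Bigr)\mathrm{OPT}.$$

*Running time.* For any $d$, every enumerated base differs from some kept base in at most $d$ elements. The number enumerated is thus at most
$$k\sum_{i\le d}\binom{|E_0|}{i}\le k\,\theta^{-d}(1+\theta)^{|E_0|}\le k\,(2/\varepsilon)^d\,k^{1/\varepsilon}e^{2D}.$$
Since $d\le D=O(\log k)$, this is $k^{O(1/\varepsilon)}$. ∎

## 7. Three bases

Akrami, Liu, Raj and Végh [2, Theorem 1.1] proved the following. Suppose the ground set of a matroid can be partitioned into $k$ bases, and let $S$ be any subset. Then one can find in polynomial time such a partition in which the numbers $|B_i\cap S|$ differ by at most one.

**Proposition 9.** For $k=3$ we have $\mathrm{OPT}=\lfloor D\rfloor$, and optimal bases can be found in polynomial time.

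*Proof.* Let $m$ be the sum of three bases attaining $D$, and let $n_i$ be the number of elements with $m_e=i$. Replace each element $e$ by $m_e$ parallel copies. Apply the quoted theorem, with $S$ the set of copies of elements having $m_e=2$.

Each resulting base contains at most one copy of each element. So we obtain three bases of $M$ with sum $m$, and by (1) their average distance is $D$. For $\{i,j,l\}=\{1,2,3\}$,
$$|B_i\cap B_j|=n_3+n_2-|B_l\cap S|.$$
The three distances therefore differ by at most one, and the smallest is $\lfloor D\rfloor$. ∎

## 8. What remains open

We do not know whether OPT can be computed exactly in polynomial time for each fixed $k\ge4$. Theorem 2(a) determines it up to an additive constant.

We also do not know whether there is a polynomial-time approximation scheme when $k$ is part of the input. By Theorem 3(a), only distances $O_\varepsilon(\log k)$ remain. That range includes constant-rate binary codes. A scheme would construct such codes with nearly optimal distance, at every rate, in time singly exponential in their length.
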